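# The excursion decomposition of the XOR-Ising field by flipping one sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alcalde López and Sepúlveda proved that the Wick sine $:\!\sin\alpha\phi\!:$ of a planar Gaussian free field, $0<\alpha<1$, is a sum of positive measures on disjoint connected sets, with independent signs. The case $\alpha=1/\sqrt2$ is the critical XOR-Ising field. We give a short proof. Away from one excursion, flipping its sign shifts the free field by periods of the sine. This fact and Kolmogorov's zero–one law force the sine to be linear in the signs. The proof also covers the conjectured endpoint $\alpha=1$.

## 1. The result

Let $D\subset\mathbb C$ be any bounded simply connected domain. Let $\phi$ be a zero-boundary Gaussian free field (GFF) in $D$, with covariance $\sim-\log|z-w|$ near the diagonal.

**Theorem 1.** *Let $0<\alpha\le1$. There are finite positive measures $(\mu_k)_{k\ge1}$ supported on compact sets $C_k\subset D$, and i.i.d. fair signs $(\xi_k)_{k\ge1}$ independent of $(C_k,\mu_k)_{k\ge1}$, such that*
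$$:\!\sin\alpha\phi\!:\;=\sum_{k\ge1}\xi_k\mu_k .$$
*The series converges almost surely in $H^s(\mathbb C)$ for $s<-1$, under any ordering independent of the signs. Moreover:*

1. *The $C_k$ are connected and pairwise disjoint.*
2. *Each $\mu_k$ is a deterministic function of $C_k$.*
3. *For each $\delta>0$, only finitely many $C_k$ have diameter greater than $\delta$.*
4. *For bounded continuous $f$, we have $\mathbb E\sum_k\mu_k(f)^2<\infty$, and the decomposition tested against $f$ holds in $L^2(\mathbb P)$.*
5. *The signs, measures and sets are measurable functions of $\phi$.*

*For $|u|<\pi/2$, the same holds for $:\!\cos(\alpha\phi+u)\!:$ with one more term, a positive measure $\mu_0$ on $D$ supported on a compact set $C_0\supset\partial D$. Here we assume $\int_D\operatorname{dist}(z,\partial D)^{-\alpha^2/2}dz<\infty$, which holds if $\partial D$ has upper Minkowski dimension below $2-\alpha^2/2$. Without this assumption, $\mu_0$ is locally finite in $D$, and the decomposition holds in $H^s_{\rm loc}(D)$ and for compactly supported $f$.*

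An ordering independent of the signs is a random permutation $\varpi$ such that $(\xi_k)$ is independent of the pair $(\varpi,(C_k))$.

By bosonisation [CHI1, CHI2, JSW], the continuum XOR-Ising field with free or $+$ boundary conditions has the law of a constant times $:\!\sin(\phi/\sqrt2)\!:$ or $:\!\cos(\phi/\sqrt2)\!:$, respectively. So Theorem 1 contains its excursion decomposition.

**Previous work.** For $\alpha<1$, these results are Theorems 1.2 and 1.1 of Alcalde López and Sepúlveda [AS], whose proof is the only one I know. Their measures come from Schoug, Sepúlveda and Viklund [SSV]. The main difficulty in [AS] is to show that the sine puts no mass on the $\mathrm{CLE}_4$ carpet. They first prove domain monotonicity of two-point functions, using Loewner chains, Hadamard's formula and hyperbolic geometry, and deduce several thinness statements. They then treat the carpet by a triple limit involving an exploration along a grid, adapted from [CGS]. Finally they iterate, keeping track of second moments.

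**What is new.** The sets, signs and measures are those of [AS]. Proposition 3 below replaces the chain of arguments just described. It handles all generations at once and involves no estimate. A one-point Gaussian computation then identifies the coefficients as positive measures. No result of [AS] is used, and the measures are constructed here.

The case $\alpha=1$ is new; it was conjectured in [AS, Remark 3.3]. Section 7 adds two complements. The convergence of the lattice decomposition [AS, Theorem 1.4] is a separate theorem, which I do not reprove.

**Borrowed ideas.** Formula (7) is the continuum form of the nesting field studied in [DLQ]. The limit $\beta\uparrow\alpha$ in Section 5 is from [SSV, §6]. Lemma 2 is a variant of loop-soup arguments in [SW, APP, AS]. The use of orthogonality for rearrangements appears in [AS], where it is credited to Zeitouni.

## 2. Standard inputs

Let $U$ be a bounded open set with simply connected components. Write $G_U$ for its Green function, and $r_U(z)$ for the conformal radius at $z$ of the component containing $z$. Recall that
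$$\operatorname{dist}(z,\partial U)\le r_U(z)\le4\operatorname{dist}(z,\partial U).$$
A GFF $\Gamma$ in $U$ has covariance $G_U$ and is extended by zero outside $U$. By Gram–Schmidt, the Dirichlet space $H^1_0(U)$ has an orthonormal basis of test functions. Hence
$$\Gamma=\sum_j g_je_j,\qquad e_j\in C_c^\infty(U),\quad g_j\text{ i.i.d. standard Gaussian}.\tag{1}$$

**(A) Imaginary chaos** [JSW, §3]. Let $\psi_\varepsilon$ denote the convolution of $\psi$ with a fixed smooth radial probability density, rescaled to have support in $B(0,\varepsilon)$. There is a constant $\kappa$ such that $\operatorname{Var}\Gamma_\varepsilon(z)=\log(\kappa r_U(z)/\varepsilon)$ whenever $\operatorname{dist}(z,\partial U)>\varepsilon$.

For $|\beta|<\sqrt2$, the fields $(\kappa/\varepsilon)^{\beta^2/2}e^{i\beta\Gamma_\varepsilon}$ converge in $L^2(\mathbb P;H^{-2}_{\rm loc}(U))$ to $V^\beta=\,:\!e^{i\beta\Gamma}\!:$. For $f\in C_c^\infty(U)$, we have $\mathbb EV^\beta(f)=\int fr_U^{-\beta^2/2}$ and
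$$\mathbb E[V^\beta(f)V^\gamma(f)]=\iint f(z)f(w)\,r_U(z)^{-\beta^2/2}r_U(w)^{-\gamma^2/2}e^{-\beta\gamma G_U(z,w)}\,dz\,dw .$$
This expression is smooth in $(\beta,\gamma)$, so as $\beta\to\alpha$,
$$\mathbb E|V^\beta(f)-V^\alpha(f)|^2=O(|\beta-\alpha|).\tag{2}$$

**(B) Two-valued sets** ([ASW]; see also [SSV, §2.3]). Let $\Gamma$ be a GFF in a bounded simply connected domain $O$, and let $a,b>0$ with $a+b\ge\pi$. There are a relatively closed set $A=A_{-a,b}\subset O$ and a locally constant label $h:O\setminus A\to\{-a,b\}$, both functions of $\Gamma$, with the following properties.

- Given $(A,h)$, the field $\Gamma-h$ is a GFF in $O\setminus A$.
- $A$ has zero area, and $A\cup\partial O$ is connected.
- For fixed $z$, the variable $\log\big(r_O(z)/r_{O\setminus A}(z)\big)$ has the law of the exit time $T$ of a standard Brownian motion from $(-a,b)$.

For $0\le\beta<\pi/(a+b)$ we have $\mathbb Ee^{\beta^2T/2}=\cos\frac{\beta(a-b)}2/\cos\frac{\beta(a+b)}2$. Therefore
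$$\mathbb E\,r_{O\setminus A}(z)^{-\beta^2/2}\le\frac{r_O(z)^{-\beta^2/2}}{\cos(\beta(a+b)/2)} .\tag{3}$$

**(C) The $\mathrm{CLE}_4$ coupling** (Miller–Sheffield; see [ASW]). The components of $O\setminus A_{-\pi,\pi}$ are the interiors of the loops of a $\mathrm{CLE}_4$. They are infinitely many Jordan domains, whose closures are disjoint and contained in $O$. Given these domains, the labels are i.i.d. and symmetric.

One constructs $A_{-\pi,\pi}$ by iterating $A_{-\pi/2,\pi/2}$ in each component until the accumulated label is $\pm\pi$ [ASW, §6; SSV, §2.4]. Thus each loop $\ell$ lies in the $N$-fold iterate $A^{(N)}$ for some finite $N$, and then $r_{O\setminus A^{(N)}}\le4\operatorname{dist}(\cdot,\ell)$. Applying (3) $N$ times, for each $N$, shows that almost surely
$$\operatorname{dist}(\cdot,\ell)^{-\beta^2/2}\text{ is locally integrable for every loop }\ell\text{ and every }\beta\in(0,1).\tag{4}$$

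**(D) Loop soups** [SW]. $\mathrm{CLE}_4$ is conformally invariant, and it is locally finite in a disc. It has the law of the outer boundaries of the outermost clusters of a critical Brownian loop soup. The loops of a soup that stay in a subdomain form a soup there. In a bounded domain, a soup has finitely many loops of diameter greater than any given $\varepsilon>0$.

## 3. The excursions

Put $\Lambda=\pi/\alpha\ge\pi$. We treat the sine and cosine together by considering
$$X=\;:\!\sin\alpha(\phi+v)\!:\,,\qquad 0\le v<\Lambda .$$
The sine is $v=0$, and $:\!\cos(\alpha\phi+u)\!:$ is $\alpha v=u+\pi/2$.

**The basic step.** Let $\psi$ be a GFF in a bounded simply connected domain $O$, plus a constant $t\in(0,\Lambda]$ on $O$. If $t<\Lambda$, take $A=A_{-t,\Lambda-t}$ and $R=\{h=\Lambda-t\}$. If $t=\Lambda$, take $A=\emptyset$ and $R=O$. Put $C=A\cup\partial O$. Then $C$ is compact and connected, $\mathbf 1_R$ is locally constant off $C$, and
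$$\psi=\Lambda\mathbf 1_R+\tilde\psi,$$
where, given $(C,R)$, the field $\tilde\psi$ is a GFF in $O\setminus C$.

**The iteration.** Partition $\{1,2,\dots\}$ into infinite sets $I_1,I_2,\dots$. Generation $n$ consists of domains $O_k$, fields $\psi_k$ and signs $\sigma_k$, for $k\in I_n$. Applying the basic step to each $\psi_k$ gives $C_k,R_k,\tilde\psi_k$, and we set
$$U_n=\bigcup_{k\in I_n}(O_k\setminus C_k),\qquad\Gamma_n=\sum_{k\in I_n}\sigma_k\tilde\psi_k .$$

- *Generation $0$.* If $v>0$, let $I_0=\{0\}$, $O_0=D$ and $\psi_0=\phi+v$. Let $\sigma_0$ be an independent fair sign, and put $\Phi=\sigma_0\psi_0$. If $v=0$, let $I_0=\emptyset$ and simply put $U_0=D$ and $\Gamma_0=\Phi=\phi$.
- *Generation $n\ge1$.* Take $A_{-\pi,\pi}$ for $\Gamma_{n-1}$ in each component of $U_{n-1}$. Let $O_k$, $k\in I_n$, be the interiors of the loops, ordered by the first rational point they contain. Let $\pi\sigma_k$ be their labels, and put $\psi_k=\sigma_k\Gamma_{n-1}|_{O_k}$.

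In the second case, condition on the earlier generations and on the $O_k$. By (B), (C) and the symmetry of the GFF, all the $\sigma_k$ and $\psi_k$ are then independent, and $\psi_k$ is a GFF plus $\pi$. So the basic step applies with $t=\pi$.

Write $U_{-1}=D$, $\Gamma_{-1}=\Phi$ and $I_{\le n}=I_0\cup\dots\cup I_n$. By construction,
$$\Gamma_{n-1}=\Lambda\sum_{k\in I_n}\sigma_k\mathbf 1_{R_k}+\Gamma_n,\qquad \Phi=\Lambda\sum_{k\in I_{\le n}}\sigma_k\mathbf 1_{R_k}+\Gamma_n .\tag{5}$$
Let $\mathcal G_n$ be generated by $(O_k,C_k,R_k)_{k\in I_{\le n}}$, with $\mathcal G_{-1}$ trivial, and let $\mathcal G=\bigvee_n\mathcal G_n$. By induction,
$$\text{given }\mathcal G_n,\ (\sigma_k)_{k\in I_{\le n}}\text{ are i.i.d. fair signs and }\Gamma_n\text{ is an independent GFF in }U_n.\tag{6}$$
Hence the whole family $(\sigma_k)$ is i.i.d. and independent of $\mathcal G$.

The sets $C_k$ of generation $n$ lie in the disjoint sets $\overline{O_k}$. All later sets lie in $U_n$, which misses those of generation $n$. This proves property 1. The next lemma is property 3.

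**Lemma 2.** *Almost surely, for each $\delta>0$, only finitely many $O_k$ have diameter greater than $2\delta$.*

*Proof.* Let $\Delta\supset\overline D$ be an open disc. The claim concerns only the law of $(O_k)$. So by (D) we may take independent soups $\mathcal L_1,\mathcal L_2,\dots$ in $\Delta$, and build generation $n$ from the loops of $\mathcal L_n$ that stay in $U_{n-1}$. Each $\overline{O_k}$ with $k\in I_n$ then lies in one filled loop of the $\mathrm{CLE}_4$ that $\mathcal L_n$ defines in $\Delta$.

The filled loops of a $\mathrm{CLE}_4$ in $\Delta$ are disjoint and have dense union. By connectedness, a compact disc in $\Delta$ that meets two of them meets infinitely many. So there are loops of arbitrarily small hyperbolic diameter, each surrounding a rational point. By conformal invariance, the loop around any fixed point is arbitrarily small with positive probability.

Fix $x\in\overline D$. We can therefore choose $\eta_x>0$ so that the following event $E$ has positive probability: the loop around $x$ surrounds $B(x,\eta_x)$ and lies in $B(x,\delta)$. Call a set *crossing* if it meets both $B(x,\eta_x)$ and $\{|z-x|>\delta\}$. Almost surely $E$ occurs for some $\mathcal L_n$. Then no $\overline{O_k}$ of generation $n$ or later is crossing.

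Let $F$ be the event that, for every $\varepsilon>0$, the soup contains a crossing chain of loops that all have diameter less than $\varepsilon$. This is a tail event disjoint from $E$, so $\mathbb P(F)=0$. If infinitely many $\partial O_k$ of one generation were crossing, their clusters would contain infinitely many disjoint crossing chains, and $F$ would occur.

So only finitely many $\partial O_k$ are crossing. To conclude, cover $\overline D$ by finitely many discs $B(x,\eta_x)$. ∎

By Lemma 2, for $z\ne w$ we have $G_{U_n}(z,w)=0$ for large $n$. Since $G_{U_n}\le G_D$, it follows that $\Gamma_n(f)\to0$ in $L^2$ for every test function $f$. Summing generation by generation, we get
$$\Phi=\Lambda\sum_k\sigma_k\mathbf 1_{R_k}.\tag{7}$$
Thus $\Phi$ is a function of $\mathcal G$ and the signs. Flipping all the signs gives $-\Phi$. Flipping only $\sigma_k$ gives
$$\Phi^{(k)}=\Phi-2\Lambda\sigma_k\mathbf 1_{R_k},$$
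which has the same law as $\Phi$.

## 4. Flipping one sign

Write $S^\beta_\varepsilon[\psi]=(\kappa/\varepsilon)^{\beta^2/2}\sin(\beta\psi_\varepsilon)$. Let $S^\beta[\psi]$ be its limit as $\varepsilon\to0$, and put $S=S^\alpha$.

Fix a sequence $\varepsilon\to0$ along which $S^\alpha_\varepsilon[\Phi]$ converges almost surely. The same sequence works for every field with the law of $\Phi$. Since $\sin(\alpha\,\cdot)$ has period $2\Lambda$, we have the following pathwise property.

> **(P)** If two such fields differ on an open set $W$ by a locally constant function with values in $2\Lambda\mathbb Z$, then their images under $S$ agree on $W$.

**Proposition 3.** *For $k\in I_n$, the distribution*
$$\nu_k=\tfrac12\sigma_k\big(S[\Phi]-S[\Phi^{(k)}]\big)$$
*on $D$ is supported in $C_k$ and is $\mathcal G_n$-measurable. For $f\in C_c^\infty(D)$,*
$$S[\Phi](f)=\sum_k\sigma_k\nu_k(f)\quad\text{in }L^2(\mathbb P).\tag{8}$$

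*Proof.* The function $\mathbf 1_{R_k}$ is locally constant off $C_k$. By (P), $\nu_k$ vanishes on $D\setminus C_k$.

Condition on $\mathcal G_n$, and expand $\Gamma_n=\sum g_je_j$ as in (1), with $e_j\in C_c^\infty(U_n)$. Flipping $\sigma_k$ does not change $\nu_k$. So by (5) and (6), $\nu_k$ is a function of the independent variables
$$\sigma_l\quad(l\in I_{\le n},\ l\ne k),\qquad g_j\quad(j\ge1).$$

Resample finitely many of these variables. Let $W$ be the complement in $D$ of the corresponding sets $C_l$ and $\operatorname{supp}e_j$. These finitely many closed sets miss $C_k$, so $W$ is an open neighbourhood of $C_k\cap D$. On $W$, both $\Phi$ and $\Phi^{(k)}$ change by a locally constant function with values in $2\Lambda\mathbb Z$. By (P), the old and new $\nu_k$ agree on $W$. Both vanish on $D\setminus C_k$, so they are equal.

By Kolmogorov's zero–one law, $\nu_k$ is almost surely constant given $\mathcal G_n$. That is, it is $\mathcal G_n$-measurable.

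Now let $Y=S[\Phi](f)$, and write $\sigma_J=\prod_{l\in J}\sigma_l$ for finite sets $J$. By (7), $Y$ is a square-integrable function of $\mathcal G$ and the signs. It therefore has the orthogonal Fourier–Walsh expansion
$$Y=\sum_J\sigma_J\,\mathbb E[\sigma_JY\mid\mathcal G].$$
The coefficient of $J=\emptyset$ is zero, because flipping all the signs negates $Y$. If $k\in J$, averaging over $\sigma_k$ gives
$$\mathbb E[\sigma_JY\mid\mathcal G]=\mathbb E[\sigma_{J\setminus\{k\}}\,\nu_k(f)\mid\mathcal G]=\nu_k(f)\,\mathbb E[\sigma_{J\setminus\{k\}}].$$
This equals $\nu_k(f)$ if $J=\{k\}$, and zero otherwise. ∎

## 5. The coefficients are measures

Let $k\in I_n$. By (5), $(\Phi-\Gamma_{n-1})/\Lambda$ is a locally constant integer on $U_{n-1}$, and its parity is $\mathcal G_{n-1}$-measurable. So $S[\Phi]=\chi\,S[\Gamma_{n-1}]$ on $U_{n-1}$, for a locally constant $\mathcal G_{n-1}$-measurable sign $\chi$. Let $\chi_k$ be its value on the component containing $O_k$, and define
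$$\xi_k=\chi_k\sigma_k,\qquad\mu_k=\chi_k\nu_k .$$
The $\xi_k$ are i.i.d. fair signs independent of $\mathcal G$. Also $\xi_k\mu_k=\sigma_k\nu_k$ and $\xi_0=\sigma_0$.

**Proposition 4.** *Each $\mu_k$ is a positive Radon measure on $D$ and a deterministic function of $C_k$.*

*Proof.* Work conditionally on $\mathcal G_{n-1}$, and drop the index from $O_k,C_k,R_k$. Put $r=r_{O\setminus C}$ and $d_C=\operatorname{dist}(\cdot,C)$. By Proposition 3, for $f\in C_c^\infty(U_{n-1})$,
$$\mu_k(f)=\nu_k(\chi f)=\mathbb E\big[\sigma_kS[\Gamma_{n-1}](f)\mid\mathcal G_n\big].\tag{9}$$

*Positivity.* Let $0<\beta<\alpha$, so that $0<\beta\Lambda<\pi$. By (3), or trivially if $t=\Lambda$,
$$\mathbb E\big[r(z)^{-\beta^2/2}\mid O\big]\le\frac{\operatorname{dist}(z,\partial O)^{-\beta^2/2}}{\cos(\beta\Lambda/2)},\qquad z\in O.\tag{10}$$
We have $d_C\ge r/4$ in $O\setminus C$, and $d_C=\operatorname{dist}(\cdot,\partial O)$ outside $O$. So (10) and (4) show that $d_C^{-\beta^2/2}$ is almost surely locally integrable in $D$. For $k=0$, (10) alone suffices.

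Consider
$$q_\varepsilon(z)=\mathbb E\big[\sigma_kS^\beta_\varepsilon[\Gamma_{n-1}](z)\mid\mathcal G_n\big].$$
We evaluate it using (5) and (6), in three cases.

- If $d_C(z)>\varepsilon$ and $z\notin R$, then $(\Gamma_{n-1})_\varepsilon(z)$ does not involve $\sigma_k$. So $q_\varepsilon(z)=0$.
- If $d_C(z)>\varepsilon$ and $z\in R$, then $\sigma_k(\Gamma_{n-1})_\varepsilon(z)$ is Gaussian with mean $\Lambda$ and variance $\log(\kappa r(z)/\varepsilon)$. So $q_\varepsilon(z)=\sin(\beta\Lambda)\,r(z)^{-\beta^2/2}$.
- If $d_C(z)\le\varepsilon$, then $|q_\varepsilon(z)|\le(\kappa/d_C(z))^{\beta^2/2}$.

Dominated convergence gives
$$\mathbb E\big[\sigma_kS^\beta[\Gamma_{n-1}](f)\mid\mathcal G_n\big]=\sin(\beta\Lambda)\int_Rf\,r^{-\beta^2/2}.$$
Take $\beta_j=(1-2^{-j})\alpha$. By (2), (9) and Borel–Cantelli, almost surely
$$\mu_k(f)=\lim_{j\to\infty}\sin(\beta_j\Lambda)\int_Rf\,r^{-\beta_j^2/2}.\tag{11}$$
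Apply this to a countable dense family of test functions. It shows that, in $U_{n-1}$, the distribution $\mu_k$ is a vague limit of positive measures. Its support lies in $C\cap D\subset U_{n-1}$, so it is a positive Radon measure on $D$.

*Dependence on $C$ alone.* The set $C$ determines $O$: if $k\ge1$, then $\partial O$ is its outer boundary, and if $k=0$, then $O=D$. If $\alpha=1$ and $k\ge1$, then $R=O$, and (11) finishes the proof.

In the remaining cases, let $\operatorname{supp}f\subset O$. Repeat the computation with $\sin\beta(\Lambda-x)$ in place of $\sin\beta x$, where $x=\sigma_k(\Gamma_{n-1})_\varepsilon(z)$. This exchanges the heights $0$ and $\Lambda$, and the two functions coincide at $\beta=\alpha$. So (11) also holds with $R$ replaced by $O\setminus(C\cup R)$. Averaging the two formulas gives
$$\mu_k|_O=\lim_{j\to\infty}\tfrac12\sin(\beta_j\Lambda)\,r_{O\setminus C}(z)^{-\beta_j^2/2}\,dz\quad\text{vaguely in }O.\tag{12}$$
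The right side depends only on $C$. This settles the case $k=0$.

It remains to show that $\mu_k(\partial O)=0$ when $k\ge1$ and $\alpha<1$. By (10), (11) and Fatou's lemma, for $f\ge0$ in $C_c^\infty(U_{n-1})$,
$$\mathbb E[\mu_k(f)\mid O]\le2\int_Of(z)\operatorname{dist}(z,\partial O)^{-\alpha^2/2}\,dz .$$
By (4), the right side defines a finite measure, and this measure does not charge $\partial O$. Hence neither does $\mu_k$. ∎

## 6. Convergence up to the boundary

If $v>0$, condition from now on on $\sigma_0=1$. This does not affect the law of $\phi$, or the joint law of $\mathcal G$ and $(\xi_k)_{k\ge1}$. If $v=0$, put $\mu_0=0$. Everything constructed is now a function of $\phi$, which is property 5. Equation (8) reads
$$X(f)=\mu_0(f)+\sum_{k\ge1}\xi_k\mu_k(f),\qquad f\in C_c^\infty(D).\tag{13}$$
To reach the boundary of an arbitrary $D$, we use a Schur test.

**Lemma 5.** *There is $c=c(\alpha)<\infty$ such that $\operatorname{Var}X(f)\le c\int_Df^2\,r_D^{2-\alpha^2}$ for all $f\in C_c^\infty(D)$.*

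*Proof.* By (A), the covariance kernel of $X$ is $(r_D(z)r_D(w))^{-\alpha^2/2}$ times
$$\cos^2(\alpha v)\sinh(\alpha^2G_D)+\sin^2(\alpha v)\big(\cosh(\alpha^2G_D)-1\big).$$
This factor lies between $0$ and $K=\sinh(\alpha^2G_D)$.

Let $m(dz)=r_D(z)^{-2}dz$, and let $y$ be the imaginary part of a conformal map from $D$ onto the upper half-plane $\mathbb H$. Both $K$ and $m$ are conformally invariant. So for every $z$,
$$\int K(z,w)\sqrt{\frac{y(w)}{y(z)}}\;m(dw)=\frac14\int_{\mathbb H}\sinh\Big(\alpha^2\log\Big|\frac{w+i}{w-i}\Big|\Big)\frac{dw}{(\operatorname{Im}w)^{3/2}}=:c .$$
The hyperbolic sine is $O(|w-i|^{-\alpha^2})$ near $i$ and $O(\operatorname{Im}w/|w+i|^2)$ elsewhere, so $c<\infty$.

Put $F=|f|\,r_D^{2-\alpha^2/2}$. From
$$2F(z)F(w)\le F(z)^2\sqrt{y(w)/y(z)}+F(w)^2\sqrt{y(z)/y(w)}$$
we obtain
$$\operatorname{Var}X(f)\le\iint F(z)F(w)K(z,w)\,m(dz)\,m(dw)\le c\int F^2\,dm.\qquad∎$$

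**End of the proof of Theorem 1.** By (13) and Lemma 5,
$$\operatorname{Var}\mu_0(f)+\mathbb E\sum_{k\ge1}\mu_k(f)^2\le c\int_Df^2\,r_D^{2-\alpha^2},\qquad \mathbb E\mu_0(f)=\sin(\alpha v)\int_Df\,r_D^{-\alpha^2/2}.$$
Let $0\le f\uparrow\mathbf 1_D$. Monotone convergence gives
$$\mathbb E\sum_{k\ge1}\mu_k(D)^2<\infty.\tag{14}$$
Under the boundary assumption of the theorem, it also gives $\mathbb E\mu_0(D)^2<\infty$.

Suppose that $v=0$ or that this assumption holds. For bounded continuous $f$, the variable $X(f)$ is the $L^2$ limit of $X(f_j)$, where $f_j\in C_c^\infty(D)$ tend to $f$ boundedly and pointwise on $D$. By Lemma 5 and the integrability of the mean, this limit exists and does not depend on $(f_j)$. By (14) and dominated convergence, (13) passes to the limit. This is property 4.

A positive measure $\mu$ satisfies $|\hat\mu|\le\mu(\mathbb C)$, so $\|\mu\|_{H^s}\le c_s\,\mu(\mathbb C)$ for $s<-1$. Condition on the sets $C_k$ and on an ordering independent of the signs. By (14), the partial sums of $\sum_{k\ge1}\xi_k\mu_k$ in that order form an $L^2$-bounded martingale in the Hilbert space $H^s(\mathbb C)$. They therefore converge almost surely and in $L^2$. The terms are orthogonal in $L^2(\mathbb P;H^s)$, so the sum does not depend on the order. Testing against Schwartz functions identifies it as $X-\mu_0$.

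Without the boundary assumption, (14) still gives the convergence of the series, and (13) identifies its sum in $H^s_{\rm loc}(D)$. Properties 1 and 3 were proved in Section 3, and property 2 is Proposition 4. ∎

## 7. Two complements

So far, "supported on $C_k$" has meant that $\mu_k$ has no mass outside $C_k$. In the range treated by [AS], the stronger reading also holds.

**Proposition 6.** *If $\alpha<1$, the closed support of $\mu_k$ in $\mathbb C$ is exactly $C_k$.*

*Proof.* By (12), it suffices to treat $k=0$, for arbitrary $D$ and $v\in(0,\Lambda)$.

Let $W$ be a disc centred at $x\in\partial D$. Take conformal maps from the unit disc onto $D$ that send $0$ to points $z_i\to x$. Let $p_i$ be the push-forwards of one smooth, compactly supported probability density. By Koebe's distortion theorem, their supports shrink to $x$.

Put $Y_i=X(p_i\,r_D^{\alpha^2/2})$. By (A) and conformal invariance, $\mathbb EY_i=\sin\alpha v>0$, and $\mathbb EY_i^2$ does not depend on $i$. Expand $\phi$ as in (1). For each $N$, the variable $Y_i$ is independent of $g_1,\dots,g_N$ once $i$ is large. Hence $Y_i\to\sin\alpha v$ weakly in $L^2$.

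Let $Z=\{\mu_0(W\cap D)=0\}\in\mathcal G_0$. By (9), $\mathbb E[Y_i\mathbf 1_Z]=0$ for large $i$, so $\mathbb P(Z)=0$. Using countably many discs, we get $\partial D\subset\operatorname{supp}\mu_0$.

For small rational $\eta>0$, let $A^\eta=A_{-v+\eta,\,\Lambda-v-\eta}$. This set exists because $\Lambda>\pi$. We use two standard consequences of the uniqueness of two-valued sets [ASW, Proposition 2; SSV, §2.3]:

- The union of the $A^\eta$ is a dense subset of $A=C_0\cap D$.
- In each component $O'$ of $D\setminus A^\eta$, the set $A$ is given by the basic step for the field in $O'$, with $t\in\{\eta,\Lambda-\eta\}$.

By (12), $\mu_0|_{O'}$ is the measure associated with that step. The first part of the proof, applied in $O'$, gives $\partial O'\subset\operatorname{supp}\mu_0$. Since $A^\eta$ has empty interior, it lies in the closure of the union of these boundaries. Hence $A\subset\operatorname{supp}\mu_0$. ∎

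The last statement confirms a prediction made in the final remark of [AS].

**Corollary 7.** *For $0<\alpha\le1$, each of $:\!\cos\alpha\phi\!:$ and $:\!\sin\alpha\phi\!:$ is independent of some infinite sequence of i.i.d. fair signs determined by $\phi$. In particular, neither field determines $\phi$, even up to a global sign.*

*Proof.* Apply the proof of Proposition 3 to $:\!\cos\alpha\Phi\!:$, before conditioning on $\sigma_0$. Its Walsh coefficients of degree at least two vanish as before. Those of degree one vanish because the cosine is even. So $:\!\cos\alpha(\phi+v)\!:$ is $\mathcal G$-measurable, and hence independent of the signs. Now condition on $\sigma_0=1$ if $v>0$, and take $v=0$ and $v=\Lambda/2$. ∎
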